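# Quantum Hall ground states of the Bose–Hubbard model near α = 1/3 and other rational fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons on the square lattice with nearest-neighbour hopping, arbitrary on-site repulsion and flux $\alpha=p/q+\varepsilon$, where $q\ge2$. Taking first the thermodynamic limit and then $\varepsilon\to0$, we prove that the exact ground-state density locks to $q|\varepsilon|/(q+1)$. This holds whenever the chemical potential exceeds the band edge by an amount $t$ with $|\varepsilon|^{3/2}\ll t\ll|\varepsilon|/\ln(1/|\varepsilon|)$. In this limit the ground state is locally a zero mode of the SU($q$) Halperin parent Hamiltonian, and its condensate fraction vanishes. Near $\alpha=1/3$ it is a quantum Hall liquid of density $\frac34|\alpha-\frac13|$. In the same regime, cluster Gutzwiller theory with any fixed cluster size gives a superfluid and recovers a vanishing fraction of the ground-state energy.

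## I. Introduction

Laser-assisted tunnelling realizes the Hofstadter model for bosonic atoms in optical lattices [1]. At small flux, exact diagonalization and tensor-network calculations support a lattice Laughlin state [2]. At larger flux, quantum Hall (QH) liquids compete with superfluids, and this competition has often been studied with cluster mean-field methods [3].

Bai, Bandyopadhyay, Pal, Suthar and Angom [4] applied cluster Gutzwiller mean-field (CGMF) theory at $\alpha=1/3$. They identified QH states by a fractional density plateau and a vanishing order parameter. The plateaus occur at densities $n/6$ for $3\times2$ clusters and $n/9$ for $3\times3$ clusters, and a superfluid has lower energy in every case. This leaves open whether the model itself has a QH ground state at or near this flux.

There is a definite prediction near rational flux. Palmer and Jaksch [5] and Hormozi, Möller and Simon [6] described flux $p/q+\varepsilon$ by $q$ species in the residual field $\varepsilon$. This suggests a Halperin state [7] at filling $1/(q+1)$ of a band with Chern number $\pm q$. Composite-fermion theory and diagonalization of small, band-projected systems support such states [8].

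Rigorous work has concerned other settings. Lewin and Seiringer derived the Laughlin state for a rotating gas at fixed particle number [9]. Lieb, Rougerie and Yngvason bounded the density of states containing a Laughlin factor [10]. Uniform gaps were recently proved for Laughlin and Moore–Read parent Hamiltonians [11,12], and for Laughlin states in certain ideal bands [13]. These gap theorems start from a projected, exactly flat band with a single species.

Here we prove that the predicted plateau occurs in the unprojected Bose–Hubbard model, next to every nonintegral rational flux and for every repulsion. The exact ground state meets both criteria of Ref. [4] asymptotically as $\varepsilon\to0$. We know of no earlier proof for these higher-Chern-number states. We also show that CGMF theory selects the wrong phase in this regime, whatever the cluster size. The results concern fluxes arbitrarily close to $1/3$. They do not decide the phase at exactly $1/3$, and they do not include a spectral gap.

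## II. Theory

Let $\Lambda\subset\mathbb Z^2$ be an $L\times L$ box with open boundaries and sites $r=(x,y)$. With unit hopping, the Hamiltonian is

$$
H=-\sum_r\big(e^{2\pi i\alpha y}b_r^\dagger b_{r+(1,0)}+b_r^\dagger b_{r+(0,1)}+{\rm h.c.}\big)+W-\mu N,\qquad W=\frac U2\sum_rn_r(n_r-1).
$$

We fix $0<U\le\infty$. For $U=\infty$, double occupancy is forbidden and $W=0$.

On $\ell^2(\mathbb Z^2)$ the hopping operator is $h=-\sum_j(T_j+T_j^\dagger)$, where $T_1f(x,y)=e^{2\pi i\alpha y}f(x+1,y)$ and $T_2f(x,y)=f(x,y+1)$. Put $E_\alpha=\inf{\rm spec}\,h$ and $k=h-E_\alpha$. Write $d\Gamma(o)=\sum_io_i$ for the sum of a one-body operator over the particles. For $\mu=E_\alpha+t$,

$$
H=K+W-tN,\qquad K=d\Gamma(k)\ge0. \tag{1}
$$

Throughout, $\alpha=p/q+\varepsilon$ with $p,q$ fixed and coprime, and $q\ge2$. Complex conjugation reverses the flux, so the proofs assume $\varepsilon>0$. We set

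$$
\nu_*=\frac q{q+1},\qquad \theta=2\pi q^2\varepsilon,\qquad X_j=T_j^q,\qquad \Delta=\sum_j(X_j-1)^\dagger(X_j-1).
$$

Then $X_2X_1=e^{i\theta}X_1X_2$. We write $\bar N=\langle N\rangle$. Constants $C,c>0$ are independent of $\varepsilon,t,L$ and the state. They may depend on $p,q,U$ and on cutoffs fixed before $\varepsilon\to0$.

### A. Valleys at rational flux

Let $\mathcal P$ be the space of functions on $\mathbb Z^2$ with period $q$ in both directions, normed by the mean square. At $\varepsilon=0$, $h$ acts on $\mathcal P$ as $q$ copies of the Harper matrix

$$
(h_0v)(y)=-v(y+1)-v(y-1)-2\cos(2\pi py/q)\,v(y),\qquad y\in\mathbb Z_q .
$$

By the Perron–Frobenius theorem, its lowest eigenvalue $E_*$ is simple and has a positive, even eigenvector $v$. The corresponding orthonormal *valley functions* are

$$
u_\sigma(x,y)=e^{2\pi ip\sigma x/q}\,v(y+\sigma),\qquad \sigma\in\mathbb Z_q .
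$$

The first lemma shows that the on-site interaction acts in every symmetric two-valley channel. Its proof adapts Lieb's reflection-positivity argument [14].

**Lemma 1.** *If $F$ is a symmetric $q\times q$ matrix and $\sum F_{\sigma\sigma'}u_\sigma u_{\sigma'}=0$ on $\mathbb Z^2$, then $F=0$.*

*Proof.* For $s,s'\in\mathbb Z_{2q}$ of equal parity, define

$$
\mathsf M(s,s')=v\Big(\frac{s+s'}2\Big)\,v\Big(\frac{s-s'}2\Big),
$$

and set the other entries to zero. This matrix is real and symmetric. Let $O_1\xi(s)=\xi(s+1)+\xi(s-1)$ and $O_2\xi(s)=2\cos(\pi ps/q)\xi(s)$. Adding the Harper equations for the two factors gives

$$
\Phi(\mathsf M):=O_1\mathsf MO_1+O_2\mathsf MO_2=-2E_*\mathsf M .
$$

The pairs of equal parity are connected by the steps $(\pm1,\pm1)$, and $\mathsf M$ is positive on them. By Perron–Frobenius, $\mathsf M$ spans the top eigenspace of $\Phi$ among matrices supported on these pairs.

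The matrix $|\mathsf M|=(\mathsf M^2)^{1/2}$ belongs to the same class and has the same Hilbert–Schmidt norm. In an eigenbasis of $\mathsf M$,

$$
{\rm tr}\,\mathsf M\Phi(\mathsf M)=\sum_{j,l,l'}\lambda_l\lambda_{l'}|(O_j)_{ll'}|^2\le{\rm tr}\,|\mathsf M|\Phi(|\mathsf M|).
$$

Thus $|\mathsf M|=\pm\mathsf M$. Since its diagonal is positive, $\mathsf M$ is positive semidefinite.

If $\mathsf M\xi=0$, then $\langle\xi,\Phi(\mathsf M)\xi\rangle=0$, and hence $\mathsf MO_2\xi=0$. The kernel is also invariant under multiplication by $(-1)^s$. Because $p$ and $q$ are coprime, $\cos(\pi ps/q)$ and $(-1)^s$ together determine the set $\{s,-s\}$. A nonzero even kernel vector would therefore put the indicator of some $\{s,-s\}$ in the kernel. Positivity of the entries rules this out, so $\mathsf M$ is injective on even vectors.

Finally, Fourier transformation of the hypothesis in $x$ gives, for each $l$,

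$$
\sum_\sigma F_{\sigma,l-\sigma}\,v(y+\sigma)\,v(y+l-\sigma)=0\quad\text{for all }y.
$$

Set $\xi(2\sigma-l)=F_{\sigma,l-\sigma}$, and $\xi=0$ on the other parity. Then $\xi$ is even and $\mathsf M\xi=0$, so $\xi=0$. ∎

### B. The lowest band at flux p/q + ε

Landau levels near rational flux are well known [15]. We derive the form needed here, including an explicit map onto the band.

On $L^2(\mathbb R^2)$ let

$$
\pi_1=-i\partial_x+2\pi\varepsilon y,\qquad \pi_2=-i\partial_y,\qquad a=\frac{\pi_1+i\pi_2}{\sqrt{4\pi\varepsilon}},
$$

so that $[a,a^\dagger]=1$. With $z=\sqrt{\pi\varepsilon}\,(x+iy)$, the lowest Landau level $\ker a$ has the orthonormal basis

$$
e_m=\sqrt\varepsilon\,e^{-i\pi\varepsilon xy-|z|^2/2}\,z^m/\sqrt{m!}\,.
$$

Let $\mathfrak h$ be the closed span of the vectors $e_{m\sigma}=e_m\otimes u_\sigma$.

Define the sampling map by $S(F\otimes u)=Fu|_{\mathbb Z^2}$ for $u\in\mathcal P$, and let $I$ be its restriction to $\mathfrak h$. If $T_j^0$ denotes $T_j$ at $\varepsilon=0$, then

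$$
T_jS=S(e^{i\pi_j}\otimes T_j^0),\qquad X_jS=Se^{iq\pi_j}. \tag{2}
$$

On any coset of $q\mathbb Z^2$ we have the Riemann-sum estimate

$$
\Big|q^2\sum_rf(r)-\int f\Big|\le C\big(\|\nabla f\|_1+\|\partial_x\partial_yf\|_1\big). \tag{3}
$$

Applying it to $|F|^2$ on each coset gives

$$
\big|\|SF\|^2-\|F\|^2\big|\le C\sqrt\varepsilon\,\|(1+a^\dagger a)F\|^2 . \tag{4}
$$

We may therefore Taylor-expand the exponentials in (2). On the $n$th Landau level, the sampled remainder of order $j$ has norm at most $C\varepsilon^{j/2}(1+n)^{1+j/2}$. In particular,

$$
I^\dagger I=1+O(\sqrt\varepsilon),\qquad (h-E_*)I=O(\sqrt\varepsilon),\qquad(\Delta-\theta)I=O(\varepsilon^2). \tag{5}
$$

For $w\in q\mathbb Z^2$, the magnetic translations $\tau_wf(r)=e^{-2\pi i\varepsilon w_yx}f(r-w)$ commute with $T_j$, $\pi_j$ and $S$. All sums over $w$ run over this sublattice. For $F\in\ker a$, the function $|\langle\tau_we_m,F\rangle|^2$ of $w\in\mathbb R^2$ has integral $\|F\|^2/\varepsilon$. Each derivative in $w$ acts on $e_m$ as $O(\sqrt\varepsilon)$ times a ladder operator. Hence (3) gives, on $\mathfrak h$,

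$$
q^2\varepsilon\sum_{w,\sigma}\tau_w|e_{m\sigma}\rangle\langle e_{m\sigma}|\tau_w^\dagger=1+O\big((1+m)\sqrt\varepsilon\big). \tag{6}
$$

**Lemma 2.** *For small $\varepsilon$ there are a spectral projection $P$ of $h$ and a unitary $V:\mathfrak h\to{\rm Ran}\,P$, commuting with the $\tau_w$, such that*

$$
\|V-I\|\le C\sqrt\varepsilon,\qquad\|kP\|\le C\varepsilon^{3/2},\qquad(1-P)(\Delta+\varepsilon)(1-P)\le Ck .
$$

*Moreover, $\|\Delta V\|\le C\varepsilon$ and $|E_\alpha-E_*|\le C\varepsilon$.*

*Proof.* **Step 1: algebraic identities.** Let $\chi(E)=-\det(h_0-E)$. This polynomial is negative below $E_*$ and has a simple zero there. Chambers' relation [16] and the Cayley–Hamilton theorem give $\chi(h)=\Delta$ at $\varepsilon=0$. Expand both sides in the linearly independent monomials $T_1^jT_2^l$, with coefficients smooth in $\alpha$. This gives

$$
\chi(h)=\Delta+\varepsilon G+O(\varepsilon^2), \tag{7}
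$$

where $G$ is a fixed finite combination of monomials, Hermitian at $\varepsilon=0$. It follows that $h\ge E_*-C\varepsilon$.

Choose a real polynomial $\Theta$ that equals $1$ at $E_*$ and vanishes at the other eigenvalues of $h_0$. In the $q\times q$ representation with $\varepsilon=0$ and $X_j=1$, the operator $\Theta(h)$ is a rank-one projection. There, $\Theta(h)(G-g)\Theta(h)=0$ for a real number $g$.

On the lattice, reduce all exponents in this expression modulo $q$, moving the resulting factors $X_j-1$ to the right. The $q^2$ reduced monomials are independent in the $q\times q$ representation, so their coefficients are $O(\varepsilon)$. Therefore

$$
\|\Theta(h)(G-g)\Theta(h)f\|\le C\big(\|\Delta^{1/2}f\|+\varepsilon\|f\|\big). \tag{8}
$$

**Step 2: the band energy.** Let $P_1=\mathbf 1(h\le E_*+c_1)$, with $c_1$ so small that $\chi'$ and $\Theta$ are positive on $[E_*-c_1,E_*+c_1]$. Equations (5) and (8) show that $(1-P_1)I$ and $P_1(G-g)I$ are $O(\sqrt\varepsilon)$. Define $E'=E_*+O(\varepsilon)$ by $\chi(E')=\theta+\varepsilon g$. Then (7) gives

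$$
\|P_1(h-E')I\|\le C\varepsilon^{3/2}. \tag{9}
$$

For a matching lower bound, let $f$ be a unit vector in the spectral subspace $h\le E'+\varepsilon$. By (7), $\|\Delta f\|\le C\varepsilon$. By (8), $\langle f,Gf\rangle=g+O(\sqrt\varepsilon)$. Put $Y_j=(X_j-X_j^\dagger)/2i$ and $\tilde a=Y_1+iY_2$. Then

$$
\Delta\ge Y_1^2+Y_2^2=\tilde a^\dagger\tilde a-i[Y_1,Y_2],\qquad -i[Y_1,Y_2]f=\theta f+O(\varepsilon^{3/2}).
$$

Consequently

$$
\langle f,(\chi(h)-\chi(E'))f\rangle\ge\|\tilde af\|^2-C\varepsilon^{3/2}. \tag{10}
$$

Equations (9) and (10) imply $|E_\alpha-E'|\le C\varepsilon^{3/2}$.

**Step 3: completeness.** Set $P=\mathbf 1(h\le E'+c_2\varepsilon)$, with $c_2\in(0,1)$ chosen below. For a unit vector $f\in{\rm Ran}\,P$, (10) gives $\|\tilde af\|^2\le C(c_2+\sqrt\varepsilon)\varepsilon$.

Let $S_n$ be the restriction of $S$ to the $n$th Landau level tensored with $\mathcal P$. On level $n-1$ we have $\tilde a^\dagger S=\sqrt{2\theta}\,Sa^\dagger+O(\varepsilon^{3/2}n^{5/2})$. Thus

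$$
\|S_n^\dagger f\|^2\le Cn^4(c_2+\sqrt\varepsilon),\qquad n\ge1. \tag{11}
$$

Mehler's formula, for $0<\lambda<1$, reads

$$
\sum_n\lambda^nS_nS_n^\dagger=\frac{\theta}{2\pi(1-\lambda)}\sum_{j\in\mathbb Z^2}\exp\Big[-\frac{(1+\lambda)\theta|j|^2}{4(1-\lambda)}\Big]\,e^{i\theta j_1j_2/2}X_1^{j_1}X_2^{j_2}.
$$

The Gaussian weights sum to $2/(1+\lambda)+o(1)$. The $j$th unitary changes $f$ by at most $C(\sqrt\varepsilon|j|+\varepsilon|j|^2)$. Hence

$$
\sum_n\lambda^n\|S_n^\dagger f\|^2\ge1-C\sqrt{1-\lambda}-o(1),
$$

with $C$ independent of $\lambda$ and $c_2$. Choose $\lambda$ near $1$, and then $c_2$ small. By (11), $\|S_0^\dagger f\|^2\ge3/4$.

By (2), the excited eigenvectors in $\mathcal P$ yield approximate eigenvectors of $h$, with error $O(\sqrt\varepsilon)$ and energies separated from $E_*$. They contribute only $O(\varepsilon)$ to $\|S_0^\dagger f\|^2$. Therefore $\|I^\dagger f\|^2\ge1/2$, and $PI$ maps onto ${\rm Ran}\,P$.

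Step 2 gives $\|(1-P)I\|\le C\sqrt\varepsilon$. Thus $V=PI(I^\dagger PI)^{-1/2}$ is unitary onto ${\rm Ran}\,P$ and satisfies the first bound. The second follows from (9). The others follow from (7), which gives $\Delta\le C(k+\varepsilon)$, and from $k\ge c_2\varepsilon/2$ on ${\rm Ran}(1-P)$. ∎

From now on we identify $\mathfrak h$ with ${\rm Ran}\,P$ through $V$. Operators on $\mathfrak h$ are extended by zero.

### C. The exclusion rule

Fix an integer $R\ge1$ and put $D=2R^2$. A two-boson state in $\mathfrak h$ is described by entire functions $F_{\sigma\sigma'}(z,z')=F_{\sigma'\sigma}(z',z)$. Define

$$
\langle F,\mathcal CF\rangle=\sum_{\sigma,\sigma'}\sum_{j\le D}\big|[z^j]F_{\sigma\sigma'}(z,z)\big|^2,\qquad H_R=\sum_{i<j}\mathcal C_{ij},
$$

where $[z^j]$ extracts a Taylor coefficient. Up to positive weights, $H_R$ is the part of the SU($q$) Halperin parent Hamiltonian located near the origin. It involves only orbitals $m\le D$ and conserves $\sum_im_i$.

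Let $N_m$ be the occupation of orbital $m$, summed over valleys, and define $N_{<R}$ and $N_{\le D}$ accordingly. Call an occupation configuration *forbidden* if some $l\le2R$ of its particles in orbitals $m<R$ satisfy

$$
\sum_{i=1}^lm_i<\frac{l^2}{2\nu_*}-l. \tag{12}
$$

This is a version of the generalized Pauli principle for QH states [17]. Put $B_R=N_{<R}\mathbf 1_{\rm forbidden}$ and $A_R=\nu_*(R+1)^2/2$.

**Lemma 3.** *We have*

$$
N_{<R}\le2R-1+B_R,\qquad\sum_{m<R}(R-m)N_m\le A_R+RB_R. \tag{13}
$$

*For each $\eta>0$ there is a constant $C_\eta$ such that*

$$
B_R^2\le\eta^2N_{\le D}^2+C_\eta H_R. \tag{14}
$$

*Proof.* Any $2R$ particles in orbitals $m<R$ satisfy (12). An allowed configuration therefore has $l<2R$ such particles, and

$$
\sum_i(R-m_i)\le l(R+1)-\frac{l^2}{2\nu_*}\le A_R .
$$

This proves (13).

Consider a nonzero homogeneous $l$-boson state of degree at most $D$ that is annihilated by $H_R$. Each valley component vanishes whenever $z_i=z_j$. The zero is at least double when $i$ and $j$ share a valley. If a nonzero component has $l_\sigma$ particles in valley $\sigma$, its degree is at least

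$$
\binom l2+\sum_\sigma\binom{l_\sigma}2\ge\frac{l^2}{2\nu_*}-l .
$$

Hence $H_R$ is strictly positive on the finite-dimensional invariant space of $l$-boson states whose degree is at most $D$ and satisfies (12). Summing over subsets of at most $2R$ particles gives $\mathbf 1_{\rm forbidden}\le CN_{\le D}^{2R}H_R$.

For any fixed $n_0$, this proves (14) on the sectors $N_{\le D}\le n_0$. It also gives $N_{<R}(N_{<R}-1)\le4R^2+C(n_0)H_R$ when $N_{\le D}=n_0$. For $N_{\le D}=n>n_0$, average that inequality over all subsets of $n_0$ particles:

$$
N_{<R}(N_{<R}-1)\le4R^2\frac{n(n-1)}{n_0(n_0-1)}+C(n_0)H_R .
$$

Since $N_{<R}\le n^2/n_0$, a large $n_0$ yields (14). ∎

### D. From the lattice energy to the contact energy

Particles may leave the lowest band, and many may gather within one magnetic length. We control both effects by dividing the local contact energy by a local particle number. We write $O(w)$ for the magnetic translate of an operator $O$.

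**Lemma 4.** *There is an operator $\Omega\ge N_{\le D}$, commuting with $H_R$, $B_R$ and $N_{\le D}$, such that in every state*

$$
\varepsilon\sum_w\langle\Omega(w)\rangle\le C\bar N,\qquad
\varepsilon\sum_w\Big\langle\frac{H_R(w)}{\Omega(w)}\Big\rangle\le C\,\frac{\ln(1/\varepsilon)}{\varepsilon}\Big(\langle K+W\rangle+\varepsilon^{3/2}\bar N\Big).
$$

*The quotient is defined as zero where $\Omega=0$.*

*Proof.* Let $Q=\{r:|z|\le1\}$ and $\mathcal A=IV^\dagger$. Let $\omega_0$ multiply orbital $m$ by $2^{-m}$. For a symmetric two-particle lattice function $\Psi$, put $F=(V^\dagger\otimes V^\dagger)\Psi$. Then

$$
|(\mathcal A\otimes\mathcal A\,\Psi)(r,r)|=\varepsilon e^{-|z|^2}\Big|\sum_{\sigma,\sigma'}u_\sigma(r)u_{\sigma'}(r)F_{\sigma\sigma'}(z,z)\Big| .
$$

Cauchy–Schwarz gives $\sup_{|z|\le2}|F(z,z)|^2\le C\langle\omega_0\otimes\omega_0\rangle$. By Cauchy's estimate, $F(z,z)$ varies by at most $C\sqrt\varepsilon\,\langle\omega_0\otimes\omega_0\rangle^{1/2}$ across a $q\times q$ cell in $Q$. Applying Lemma 1 in each cell, we obtain

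$$
\langle\mathcal C\rangle\le C\!\int_{|z|\le1/2}\!|F(z,z)|^2d^2z\le\frac C\varepsilon\sum_{r\in Q}|(\mathcal A\otimes\mathcal A\,\Psi)(r,r)|^2+C\varepsilon\langle\omega_0\otimes\omega_0\rangle. \tag{15}
$$

For a one-particle function $f$, write $f^\perp=(1-\mathcal A)f$. Define a positive operator $\kappa$ by

$$
\langle f,\kappa f\rangle=\sum_{r:\,|z|\le2}\Big(\sum_j|(X_j-1)f^\perp(r)|^2+\varepsilon|f^\perp(r)|^2\Big).
$$

We use the two-dimensional discrete Sobolev inequality $|g(0)|^2\le C\ln\ell\sum_{|r|\le\ell}(|\nabla g|^2+\ell^{-2}|g|^2)$. Apply it to $|f^\perp|$ on each coset of $q\mathbb Z^2$, with $\ell$ a small multiple of $\varepsilon^{-1/2}$. It gives

$$
|f^\perp(r)|^2\le C\ln(1/\varepsilon)\,\langle f,\kappa f\rangle,\qquad r\in Q. \tag{16}
$$

Since $1-\mathcal A=(1-P)+(V-I)V^\dagger$, Lemma 2 and (5) give

$$
\varepsilon\sum_w\kappa(w)\le C(1-\mathcal A)^\dagger(\Delta+\varepsilon)(1-\mathcal A)\le C(k+\varepsilon^{3/2}). \tag{17}
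$$

Let $\Pi$ project onto the orbitals $m\le D$, and define

$$
\omega'=\mathbf 1_Q+\mathcal A^\dagger\mathbf 1_Q\mathcal A+\omega_0,\qquad\omega=\Pi+(1-\Pi)\omega'(1-\Pi),\qquad\Omega=d\Gamma(\omega).
$$

Then $\omega'\le C\omega$ and $\omega\le C(\omega'+\Pi)\le C$. By (6), $\varepsilon\sum_w\omega(w)\le C$, which is the first claimed bound. The commutation properties hold because $\omega$ is block diagonal and equals $1$ on ${\rm Ran}\,\Pi$.

Insert $\mathcal A\otimes\mathcal A=1-(1-\mathcal A)\otimes1-\mathcal A\otimes(1-\mathcal A)$ into (15) and use (16). On symmetric pair states this gives

$$
\mathcal C\le C\big(\varepsilon^{-1}\mathbf 1_{r_1=r_2\in Q}+\kappa'\otimes\omega+\omega\otimes\kappa'\big),\qquad\kappa'=\frac{\ln(1/\varepsilon)}\varepsilon\,\kappa+\varepsilon\omega .
$$

Multiply the inequality for the pair $i,j$ by $(1+\sum_{l\ne i,j}\omega_l)^{-1}$, which acts only on the other particles. On ${\rm Ran}\,\mathcal C_{ij}$ this factor equals $(\Omega-1)^{-1}$. The $\omega_l$ commute and are uniformly bounded, so

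$$
\sum_{j\ne i}\omega_j\Big(1+\sum_{l\ne i,j}\omega_l\Big)^{-1}\le C .
$$

Summing over pairs therefore yields

$$
H_R/\Omega\le C\varepsilon^{-1}\sum_{r\in Q}n_r(n_r-1)+C\,d\Gamma(\kappa').
$$

Sum over translates and use (17). ∎

## III. Results and Discussions

### A. The density plateau

**Theorem 1.** *Fix coprime $p,q$ with $q\ge2$, and $0<U\le\infty$. For every $\delta>0$ and integer $R\ge1$ there is $c>0$ with the following property. Suppose that*

$$
0<|\varepsilon|<c,\qquad c^{-1}|\varepsilon|^{3/2}\le t\le\frac{c\,|\varepsilon|}{\ln(1/|\varepsilon|)}. \tag{18}
$$

*Then, for all sufficiently large $L$, every ground state of $H$ satisfies*

$$
\Big|\frac{\bar N}{|\varepsilon|L^2}-\frac q{q+1}\Big|\le\delta,\qquad\Big|\frac{\langle H\rangle}{t|\varepsilon|L^2}+\frac q{q+1}\Big|\le\delta .
$$

*At most a fraction $\delta$ of the particles lies outside the lowest band. The probability that $H_R(w)\neq0$, averaged over $w\in\Lambda\cap q\mathbb Z^2$, is at most $\delta$.*

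*Proof.* It suffices to consider sequences of ground states with $\varepsilon\to0$, $t/\varepsilon^{3/2}\to\infty$ and $t\ln(1/\varepsilon)/\varepsilon\to0$. We may let $L$ grow as fast as we wish. Put $\nu=\bar N/(\varepsilon L^2)$.

**Step 1: a trial state.** Fix $\eta>0$, and let $n$ be a multiple of $q$ of order $\varepsilon^{-1/10}$. Put $n/q$ particles in each valley and symmetrize the Halperin function

$$
\prod_{i<j}(z_i-z_j)^{1+\delta_{\sigma_i\sigma_j}}.
$$

The resulting normalized state $\psi$ vanishes at every coincidence. It uses only orbitals $m<M:=n/\nu_*$.

Let $0\le\zeta\le1$ be a cutoff that equals $1$ for $|z|^2\le(1+\eta)M$ and falls to zero over one unit of $|z|$. Its lattice gradient is $O(\sqrt\varepsilon)$. Since $\sum_{m<M}|e_m|^2$ is $\varepsilon$ times a Poisson probability, the sampled orbitals have total weight $O(e^{-cM})$ in $|z|^2\ge(1+\eta/2)M$. On the span of these orbitals, the contraction $V_\zeta=\zeta V$ therefore satisfies

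$$
\|V_\zeta-I\|\le C\sqrt\varepsilon,\qquad V_\zeta^\dagger kV_\zeta\le C\varepsilon^{3/2}.
$$

The second bound uses Lemma 2 and the localization identity

$$
\langle\zeta f,k\zeta f\rangle={\rm Re}\langle\zeta^2f,kf\rangle-\tfrac12\sum_{r,r'}k_{rr'}(\zeta_r-\zeta_{r'})^2\bar f_rf_{r'} .
$$

Indeed, $f=VF$ has weight $O(\varepsilon)\|F\|^2$ where $\zeta$ varies. Thus $V_\zeta^{\otimes n}\psi$ has norm $1+o(1)$ and kinetic energy $\langle K\rangle\le Cn\varepsilon^{3/2}$.

For any maps $J_1,J_2$ into $\ell^2(\mathbb Z^2)$,

$$
\sum_r|(J_1\otimes J_2\,F)(r,r)|^2\le\sup_r\|J_1^\dagger\delta_r\|^2\,\|J_2\|^2\|F\|^2,
$$

and likewise with the maps interchanged. Expand $V_\zeta=I+(V_\zeta-I)$ on a given pair. The term $I\otimes I$ vanishes at coincidence. Each other term has squared norm $O(\varepsilon^2)$ there, because $\|I^\dagger\delta_r\|^2\le C\varepsilon$. The total weight of double occupancy is therefore $O(n^2\varepsilon^2)$.

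Delete all configurations with double occupancy. Since $0\le K\le8n$, the normalized result has $W=0$ and

$$
\langle K\rangle\le Cn\varepsilon^{3/2}+Cn^3\varepsilon^2\le Cn\varepsilon^{3/2}.
$$

This droplet occupies a disc of area $(1+\eta+o(1))\,n/(\nu_*\varepsilon)$.

Choose finitely many disjoint closed discs covering a fraction $1-\eta$ of the open unit square. Dilate the pattern by $\varepsilon^{-11/20}$ and repeat it over $\Lambda$. Fill each disc with a droplet centred at a nearest point of $q\mathbb Z^2$. Since $\eta$ is arbitrary and $t\gg\varepsilon^{3/2}$, the ground state obeys

$$
-t\bar N\le\langle H\rangle\le-(\nu_*-o(1))\,t\varepsilon L^2. \tag{19}
$$

In particular, $\liminf\nu\ge\nu_*$ and $\langle K+W\rangle\le t\bar N$. Lemma 2 then gives $\langle d\Gamma(1-P)\rangle=o(\bar N)$.

**Step 2: the upper bound on the density.** Let $\Lambda'$ be the concentric box of side $L+\sqrt L$, and define

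$$
{\rm Av}=\frac{q^2}{L^2}\sum_{w\in\Lambda'\cap q\mathbb Z^2},\qquad{\rm Av}\,1=1+o(1).
$$

Inside this average, operators are understood to be translated to $w$. Equation (6) gives

$$
{\rm Av}\langle N_m\rangle=\nu(1+o(1))\ \text{ for fixed }m,\qquad{\rm Av}\langle N_m\rangle\le C\nu(1+m)\ \text{ for all }m. \tag{20}
$$

Here the centres outside $\Lambda'$ contribute $o(\nu)$. For the orbitals $I\tau_we_{m\sigma}$ this follows from Gaussian decay. Replacing $I$ by $V$ adds $O(\varepsilon\nu)$, by (6) and $\|V-I\|^2\le C\varepsilon$.

By (14), for every $\eta>0$,

$$
B_R\le\eta\Omega+\frac{B_R^2}{\eta\Omega}\le2\eta\Omega+\frac{C_\eta}{\eta}\frac{H_R}{\Omega}.
$$

Lemma 4 gives ${\rm Av}\langle\Omega\rangle\le C\nu$ and ${\rm Av}\langle H_R/\Omega\rangle=o(\nu)$. Hence

$$
{\rm Av}\langle B_R\rangle=o(\nu)\quad\text{for every fixed }R. \tag{21}
$$

Averaging (13) now yields

$$
\nu\,\frac{R(R+1)}2\le\nu_*\frac{(R+1)^2}2+o(\nu).
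$$

Thus $\limsup\nu\le\nu_*(1+1/R)$ for every $R$, and $\nu\to\nu_*$. The energy statement follows from (19).

Finally, $H_R$ has a positive smallest nonzero eigenvalue on the sectors $N_{\le D}\le n_0$, because the corresponding space of orbitals $m\le D$ is finite-dimensional. Therefore $\mathbf 1(H_R>0)\le\Omega/n_0+C(n_0)H_R/\Omega$. Average, take the limit, and let $n_0\to\infty$. ∎

### B. Absence of a condensate

Let $\gamma_{rr'}=\langle b_{r'}^\dagger b_r\rangle$. The condensate fraction is $\|\gamma\|/\bar N$. This definition allows a condensate of any shape, including a vortex lattice.

**Theorem 2.** *The constant $c$ in Theorem 1 can be chosen so that, in addition, $\|\gamma\|\le\delta\bar N$.*

A condensate would make the distribution of the local particle deficit nearly invariant under unit shifts. The exclusion rule makes this deficit nonnegative with bounded mean, which is incompatible with such invariance. We make this precise with a commutator, in the spirit of the uncertainty arguments of Ref. [18].

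*Proof.* Take a sequence as before, and suppose that $\|\gamma\|\ge\delta\bar N$ along it. Let $\Psi$ be the ground state, let $b(F)$ annihilate the orbital $VF$, and put $\|O\|_{\rm av}^2={\rm Av}\|O(w)\Psi\|^2$. In this proof, constants without subscripts are independent of the parameters $s,\eta,T$ introduced below.

**Step 1: an order parameter.** Let $u$ be a normalized top eigenvector of $\gamma$, and set

$$
\phi(w)=\|\gamma\|^{1/2}|\langle u,V\tau_we_{0\sigma}\rangle| .
$$

Only $o(\bar N)$ particles lie outside the band. By (6), ${\rm Av}\,\phi^2\ge c$ for some valley $\sigma$, along a subsequence. Also, $\phi^2\le\langle N_0\rangle\le1+\langle B_1\rangle$, which implies $\phi^2\le\phi+\langle B_1\rangle$. Hence ${\rm Av}\,\phi\ge c$ by (21).

Multiply each $\tau_{w'}e_{0\sigma}$ by a phase that makes its overlap with $V^\dagger u$ nonnegative. For $s\ge1$, let $f_s(w)$ be the mean of these vectors over $|w'-w|_\infty\le s/\sqrt\varepsilon$. Put $\beta_s=b(f_s)$. From $\gamma\ge\|\gamma\|\,|u\rangle\langle u|$ and (6), we obtain for each fixed $s$

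$$
c\le\|\beta_s\|_{\rm av}\le C,\qquad\|f_s\|\le C/s. \tag{22}
$$

**Step 2: two scales with nearly the same order parameter.** The vectors $\beta_s(w)\Psi$ are box averages of a single square-summable, vector-valued function of $w$. The Fourier multiplier of a box of side $n$ is $1+O(n|\xi|)$ and also $O((n|\xi|)^{-1})$. If $s_{j+1}\ge2s_j$, Plancherel's theorem therefore gives

$$
\sum_j\|\beta_{s_j}-\beta_{s_{j+1}}\|_{\rm av}^2\le C .
$$

Given $\eta>0$, take more than $C/\eta^2$ such differences. Along a subsequence, one fixed consecutive pair $s<s'$ satisfies $\|\beta_s-\beta_{s'}\|_{\rm av}\le\eta$.

Put $R_1=\lceil100s^2\rceil$ and $R_2=R_1^2$. In the orbitals centred at $w$, let $f$ be the part of $f_s$ with $m<R_1$. Let $f'$ be the part of $f_{s'}$ with $m\ge R_2$.

We have $|\langle e_m,\tau_we_0\rangle|^2=e^{-|z_w|^2}|z_w|^{2m}/m!$, where $z_w$ is the complex coordinate of $w$. Thus the discarded coefficients of $f_s$ are at most $2^{-m}$, and those of $f_{s'}$ are at most $C_m/s'^2$. By (20), both truncations cost at most $\eta$ in $\|\cdot\|_{\rm av}$, provided the $s_j$ were chosen large and rapidly increasing. With $\beta=b(f)$ and $d=\beta-b(f')$, we then have

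$$
\|\beta\|_{\rm av}\ge c-\eta,\qquad\|d\|_{\rm av}\le3\eta,\qquad\|f\|,\|f'\|\le\eta,\qquad\|f\|^2\le C/R_1. \tag{23}
$$

**Step 3: the deficit.** Define

$$
Z=\frac1{R_2-R_1}\Big(A_{R_2}-\sum_{m<R_2}\min\{R_2-m,\,R_2-R_1\}\,N_m\Big).
$$

By (13), $Z\ge-2B_{R_2}$. Equation (20) and $\nu\to\nu_*$ give

$$
{\rm Av}\langle Z\rangle\to\nu_*\frac{R_2+1+R_1(R_1+1)}{2(R_2-R_1)}\le2 .
$$

Consequently, ${\rm Av}\langle\mathbf 1(Z>T)\rangle\le2/T+o(1)$ for $T\ge1$.

The operator $b(f')$ commutes with $Z$, while $Z\beta=\beta(Z+1)$. For $g(Z)=\min\{\max(Z,0),T+1\}$, it follows that

$$
\beta^\dagger\beta\,\mathbf 1(0\le Z\le T)\le\beta^\dagger[g(Z),\beta]=\beta^\dagger g(Z)d-d\,g(Z+1)\beta^\dagger+\|f\|^2g(Z).
$$

The commutation relations give $\|d^\dagger\|_{\rm av}\le C\eta$ and $\|\beta^\dagger\|_{\rm av}\le C$. By Cauchy–Schwarz, the averaged expectation of the right side is at most $CT\eta$.

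For the remaining values of $Z$, use $\beta^\dagger\beta\le CN_{<R_1}/R_1$, where both sides commute with $Z$. By (13),

$$
N_{<R_1}\mathbf 1(Z\notin[0,T])\le2R_1\mathbf 1(Z>T)+B_{R_1}+B_{R_2}.
$$

Altogether, $\|\beta\|_{\rm av}^2\le C(T\eta+1/T)+o(1)$. For $T=\eta^{-1/2}$ and small $\eta$, this contradicts (23). ∎

### C. Cluster Gutzwiller states

The CGMF equations are the stationarity conditions of $\langle H\rangle$ among products of cluster states. The next bound covers all such products, including those with no periodicity.

**Theorem 3.** *Partition $\Lambda$ into rectangles with sides at most $\ell$. There is a constant $C_\ell$ such that, for all sufficiently small $|\varepsilon|$ (including $\varepsilon=0$) and all $t>0$, every cluster product state with $\langle H\rangle\le0$ satisfies*

$$
\bar N\le C_\ell\,tL^2,\qquad\langle H\rangle\ge-C_\ell\,t^2L^2,\qquad\|\gamma\|\ge(1-C_\ell t)\bar N .
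$$

*For large $L$, the minimum energy among these states is negative.*

*Proof.* Write $\phi_r=\langle b_r\rangle$ and $\gamma=|\phi\rangle\langle\phi|+\gamma'$. Then $\gamma'\ge0$ is block diagonal in the clusters.

The operator $h$ has no finitely supported eigenfunction, since the eigenvalue equation fails just to the right of a rightmost point of the support. Thus $k$ is strictly positive on each cluster. By gauge equivalence of translated clusters and continuity at $\varepsilon=0$, the lower bound is uniform. Hence $\langle K\rangle\ge c_\ell\,{\rm tr}\,\gamma'$.

At one site, let $n'=\gamma'_{rr}$, $\rho_r=|\phi_r|^2+n'$ and $D_r=\langle n_r(n_r-1)\rangle$. Cauchy–Schwarz gives

$$
|\langle b_r^2\rangle|^2\le D_r,\qquad|\langle b_r^2\rangle-\phi_r^2|^2\le n'(1+n').
$$

For $\rho_r\le2$, these imply $\rho_r^2\le4D_r+16n'$. For $\rho_r>2$, the same bound follows from $D_r\ge\rho_r^2-\rho_r$. Therefore

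$$
t\bar N\ge\langle K+W\rangle\ge c_\ell\max\{{\rm tr}\,\gamma',\ \bar N^2/L^2\},
$$

which proves the three inequalities.

For large $L$ there is a function $f$ on $\Lambda$ with $\langle f,(k-t)f\rangle<0$. The state $\prod_r(1+sf_rb_r^\dagger)|0\rangle$ then has negative energy for small $s>0$. ∎

In the window (18), $t/|\varepsilon|\to0$. The best CGMF state is therefore almost fully condensed, while the exact ground state is almost fully uncondensed. The CGMF density and energy are both at most a fraction $O(t/|\varepsilon|)$ of the exact values. No fixed cluster size removes this discrepancy.

### D. The neighbourhood of α = 1/3

For $p/q=1/3$ we have $E_*=-1-\sqrt3$, $v\propto(1+\sqrt3,1,1)$ and $\chi(E)=E^3-6E+4$. Theorem 1 gives the density per site

$$
\rho=\tfrac34\,\big|\alpha-\tfrac13\big|\,(1+o(1))
$$

on both sides of $1/3$, independently of $U$. This is quarter filling of a band with $3|\varepsilon|$ states per site, as predicted for a band with Chern number $\pm3$ [8]. The slope $\pm3/4$ of this line in the $(\alpha,\rho)$ plane is the Hall conductance that the Středa formula assigns to the three-component Halperin state. For hard-core bosons, particle–hole symmetry gives a second plateau with hole density $\frac34|\alpha-\frac13|(1+o(1))$.

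To express the plateau through the compressibility, choose any energy scale $t_0$ with $|\varepsilon|^{3/2}\ll t_0\ll|\varepsilon|/\ln(1/|\varepsilon|)$, and set $\mu=E_\alpha+st_0$. By (1), the lattice is empty for $s<0$. By Theorem 1, $\rho/|\varepsilon|\to3/4$ for every $s>0$. The limiting equation of state is a single step, with zero compressibility above it.

## IV. Conclusion

The nearest-neighbour Bose–Hubbard model has quantum Hall ground states arbitrarily close to $\alpha=1/3$, and to every other nonintegral rational flux $p/q$. As the detuning $\varepsilon$ tends to zero, their density locks to $q|\varepsilon|/(q+1)$, they satisfy the Halperin contact constraints locally, and their condensate fraction vanishes. These statements hold in the thermodynamic limit, for every on-site repulsion, and without band projection. In the same regime, CGMF theory prefers a superfluid for every fixed cluster size.

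The quantization proved here is asymptotic in $\varepsilon$, and the constants are not explicit. We have not proved a spectral gap, strictly zero compressibility, or quantized transport at fixed $\varepsilon$. The ground state at exactly $\alpha=1/3$, at the densities considered in Ref. [4], remains open.
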